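# A short proof of Anderson's geometrization theorem for tame 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson proved that a closed 3-manifold with non-positive Sigma constant splits into hyperbolic pieces and graph manifolds, provided some minimizing sequence has trace-free Ricci curvature bounded in $L^2$. We prove this directly from such a sequence, without minimizers of a fourth-order functional and without Ricci flow. We also give a short proof of his companion theorem on essential spheres.

## 1. Introduction

Throughout, $M$ is a closed connected oriented 3-manifold whose Sigma constant
$$\sigma=\sup_g\ \inf\Big\{\int 8|\nabla u|^2+su^2:\ \int u^6=1\Big\}$$
is non-positive. Here $s$ is the scalar curvature. We write $s_-=\max(-s,0)$, $z$ for the trace-free Ricci tensor, $\|\cdot\|$ for the $L^2$ norm, and $|E|$ for volume. By Hölder's inequality, every metric on $M$ satisfies
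$$\int s_-^{3/2}\ge|\sigma|^{3/2}.\tag{1}$$

The manifold $M$ is **tame** if it has unit-volume metrics $g_i$ with $\|s_-\|\to|\sigma|$ and $\|z\|$ bounded ([A1, after Definition 0.1], [A2, (0.4)]). A **graph manifold** is a compact orientable 3-manifold that can be cut along tori into circle bundles over surfaces.

**Theorem A** ([A1, Theorem 0.2]). *Let $M$ be tame.*

1. *If $\sigma<0$, then $M=\bar H\cup G$, glued along tori that are incompressible in $M$. The interior $H$ of $\bar H$ is a finite union of complete finite-volume hyperbolic manifolds, $G$ is a possibly empty graph manifold, and*
$$|\sigma|=6\,|H|^{2/3}.$$
*If $M$ is irreducible, the decomposition is unique up to isotopy. If $\pi_1M$ contains no $\mathbb Z^2$, then $M=H$ and the hyperbolic metric realizes $\sigma$.*
2. *If $\sigma=0$, then $M$ is a graph manifold with infinite fundamental group, and $\sigma$ is realized by a smooth metric if and only if $M$ is flat.*

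These are Conjectures I and II of [A1], which are stated there for irreducible $M$. We need irreducibility only for uniqueness: without it, a lens space summand could be moved between components of $G$. The volume formula is [A1, (2.38)]; the version in [A1, (0.8)] has a misplaced parenthesis.

**Theorem B** ([A1, Theorem 0.4]). *If $M$ is spherically tame but not tame, then $M$ is reducible.*

The definition is recalled in §7, which is independent of the other sections.

### Known proofs

Anderson replaces the given sequence by minimizers of a perturbed curvature functional. This needs an existence, regularity and blow-up theory for a fourth-order elliptic system, an $L^2$ collapsing theory, and a rigidity theorem for static vacuum metrics [A3, A4].

The conclusions of Theorem A also follow, without tameness, from Perelman's work; see [A5] and [KL, §93]. That route needs Ricci flow with surgery and its long-time analysis. I know of no other complete proof.

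### What is new

The theorems are Anderson's. The new proof replaces the machinery above by three short arguments.

- One Bochner identity and one conformal change give an $L^2$ bound on the whole curvature and a pointwise lower bound on $s$ (§3).
- When $\sigma<0$, the non-collapsed limits are complete by a comparison of exponents. Near a missing point, $r$-balls would have volume at least $cr^3$ and at most $Cr^4$ (§5).
- When $\sigma=0$, partial collapse is excluded by minimizing $\operatorname{area}(\partial E)^{3/2}-\varepsilon|E|$ (§6).

Several ideas are borrowed. The strategy of filling a compressible cusp, or replacing a ball, is Anderson's; we simplify the constructions. Lemma 3 is essentially known [Y2, A3], but we prove it. The second variation of $\operatorname{area}^{3/2}$ is used as in Bray's thesis [B]. Reiris [Re] observed that a lower scalar curvature bound can prevent collapse under $L^2$ curvature bounds; see also Dong and Song [DS] for asymptotically flat manifolds.

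## 2. Standard tools

Put $\theta(x,r)=|B(x,r)|/r^3$. Besides textbook elliptic theory and the cusp structure of finite-volume hyperbolic manifolds, we use the following general facts.

**(T1) Volume comparison** [PW, Theorem 1.1]. On a closed 3-manifold, for $r\le R$,
$$\theta(x,R)^{1/4}\le\theta(x,r)^{1/4}+C\big(R\,\|\mathrm{Ric}\|^2\big)^{1/4}.$$

**(T2) Non-collapsed compactness** [Y1, P]. Consider closed pointed 3-manifolds $(M_i,g_i,x_i)$ and $0<R\le\infty$. Suppose that for each $R'<R$ the integrals of $|\mathrm{Ric}|^2$ over $B(x_i,R')$ are bounded, and that $\theta(\cdot,r)\ge c$ on these balls for all $r\le c$, where $c=c(R')>0$.

Then locally there are harmonic charts of uniform size in which $g_i$ and $g_i^{-1}$ are bounded in $W^{2,2}\subset C^{1/2}$. A subsequence of the balls $B(x_i,R)$ converges, locally uniformly and weakly in $W^{2,2}$, to a manifold $(N,g,x)$. Closed balls about $x$ of radius less than $R$ are compact.

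If the curvature integrals tend to $0$, then $N$ is flat. If moreover $N$ is a Euclidean ball, then each smaller ball has $g_i$-harmonic coordinates in which $g_i\to g_{\rm Eucl}$ strongly in $W^{2,2}$.

**(T3) Collapse with bounded curvature** [CG, II, Theorem 0.1], [Ro]. There are $c_1,c_2>0$ with the following property. In a closed oriented Riemannian 3-manifold, consider the points $y$ such that $|\sec|<c_2^2\operatorname{inj}(y)^{-2}$ on $B(y,\operatorname{inj}(y)/c_2)$. They lie in an open set with an F-structure of positive rank, whose orbit through $y$ has diameter at most $c_1\operatorname{inj}(y)$.

Orbits are compact and connected, and a union of orbits is called *saturated*. A compact saturated set has arbitrarily small compact saturated neighbourhoods with smooth boundary. Every compact saturated 3-dimensional submanifold is a graph manifold.

**(T4) Geometric measure theory** [Mo, FF]. In a smooth 3-manifold, a set that minimizes perimeter among $L^1$-nearby sets of the same volume has smooth boundary. For $k=1,2$, a compactly supported integral $k$-cycle of mass $a$ in $\mathbb R^3$ bounds a current of mass at most $Ca^{(k+1)/k}$ in its convex hull.

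**(T5) Topology** [J, O, W]. We use the loop theorem and the following facts.

- A torus separating the ends of $T^2\times I$ is isotopic to a level torus.
- A closed graph manifold with finite fundamental group is a spherical space form.
- An irreducible graph manifold with incompressible boundary can be cut along incompressible tori into Seifert pieces.
- If a closed irreducible manifold is cut along incompressible tori into Seifert and finite-volume hyperbolic pieces, then the hyperbolic pieces are isotopic to the non-Seifert pieces of its JSJ decomposition.

## 3. A conformal normalization

**Proposition 1.** *A tame $M$ has smooth metrics $g_i$ with volume tending to $1$, $\|\mathrm{Ric}\|$ bounded, and $s\ge-k_i$. Here $k_i=|\sigma|$ if $\sigma<0$, and $k_i\to0$ if $\sigma=0$.*

*Proof.* Start from a tame sequence and omit the index. All constants are independent of it.

For a $C^2$ function $u=e^f$, put $X=|\nabla f|^2$ and $W=\Delta u/u=\Delta f+X$. Let $Q$ be the trace-free part of $\nabla^2f-df\otimes df$. Bochner's formula and the identity $2\int\nabla^2f(\nabla f,\nabla f)=-\int X\Delta f$ give
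$$3\|Q\|^2=\int 2(\Delta f)^2+5X\Delta f+2X^2-3\,\mathrm{Ric}(\nabla f,\nabla f).$$
Equivalently,
$$3\|Q\|^2+\|X\|^2=\int 2W^2+WX-3\,\mathrm{Ric}(\nabla f,\nabla f).\tag{2}$$
Also $\|\nabla^2f\|\le C(\|Q\|+\|X\|+\|W\|)$.

*The curvature is bounded in $L^2$.* The first eigenvalue of $-8\Delta+s+ts_-$ is at most $0$ for $t=0$, because $\sigma\le0$. It is at least $0$ for $t=1$. So for some $t\in[0,1]$ there is $u>0$ with $8W=s+ts_-$.

Up to tensors bounded in $L^2$, we then have $\mathrm{Ric}=\frac83Wg$ and $\mathrm{Ric}-\frac s2g=-\frac43Wg$. The tensor $\mathrm{Ric}-\frac s2g$ is divergence-free, hence orthogonal to $\nabla^2f$. Therefore
$$\int WX=\|W\|^2-\int W\Delta f=\|W\|^2+O(\|\nabla^2f\|).$$
The right side of (2) is $\int(2W^2-7WX)+O(\|X\|)$, so
$$3\|Q\|^2+\|X\|^2+5\|W\|^2\le C(\|Q\|+\|X\|+\|W\|).$$
Thus $\|W\|$ is bounded, and so is $\|\mathrm{Ric}\|$.

*The pointwise bound.* If $\sigma<0$, let $k=|\sigma|$ and $w=s_-/k$. Since $(w-1)^2\le3w^2-4w^{3/2}+1$, inequality (1) gives $\|w-1\|\to0$. If $\sigma=0$, let $k>0$ tend to $0$ so slowly that $\|s_-/k\|\to0$. In both cases there are smooth functions $q\ge\max(1,s_-/k)$ with $\|q\|\to1$.

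The constants $1$ and $\max q^{1/4}$ are a subsolution and a supersolution of
$$8\Delta u=k(u^5-qu),$$
so there is a smooth solution $u\ge1$. The metric $\tilde g=u^4g$ has scalar curvature $-k+(s+kq)u^{-4}\ge-k$.

Multiplying the equation by $u^3$ and integrating gives $\int u^8\le\int qu^4$, so $\|u^4\|\le\|q\|$. Hence the volume $\int u^6$ tends to $1$, and $W=k(u^4-q)/8$ is bounded in $L^2$. Now (2) bounds $\|X\|$ and $\|\nabla^2f\|$ for this $u$. Finally,
$$\int|\widetilde{\mathrm{Ric}}|_{\tilde g}^2\,d\tilde V\le C\int u^{-2}\big(|\mathrm{Ric}|^2+|\nabla^2f|^2+X^2\big)\,dV\le C.\qquad\blacksquare$$

## 4. The thin part

Fix $\Lambda$, and let $\mathcal M$ be the set of smooth metrics on $M$ with $\|\mathrm{Ric}\|^2\le\Lambda$. Define the volume radius
$$\nu(x)=\sup\{r:\ \theta(x,t)\ge1\text{ for all }t\le r\}.$$
Then $0<\nu(x)<\infty$ and $\theta(x,\nu(x))=1$.

**Lemma 2.** *Let $g_j\in\mathcal M$ and $x_j\in M$.*

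*(a) If $\nu(x_j)$ is bounded below, then on balls of some fixed radius about $x_j$, (T2) applies and $\nu$ is bounded below.*

*(b) If $\nu(x_j)\to0$, a subsequence of $(M,\nu(x_j)^{-2}g_j,x_j)$ converges to a complete flat manifold $(F,x)$. It satisfies $\operatorname{inj}(x)>1/100$, and $\theta(x,L)\to0$ as $L\to\infty$.*

*(c) If $\nu(x_j)\to0$, then $\limsup_j|B(x_j,r)|\le C\Lambda r^4$ for every $r>0$.*

*Proof.* (a) Fix a small $r_0$. For $y\in B(x_j,r_0)$ we have $\theta(y,2r_0)\ge1/8$. By (T1), $\theta(y,r)\ge1/16$ for $r\le2r_0$, so (T2) applies. The metrics are equicontinuous in the harmonic charts, which bounds $\nu$ below on $B(x_j,r_0/2)$.

(b) After rescaling, $\|\mathrm{Ric}\|\to0$. For $y\in B(x_j,D)$ and $r\le1$, (T1) gives
$$\theta(y,r)^{1/4}\ge\theta(y,D+1)^{1/4}-o(1)\ge(D+1)^{-3/4}-o(1).$$
So (T2) gives a complete flat limit $F=\mathbb R^3/\Gamma$, with $x$ the image of $0$. Since $\theta(x,1)=1$, the torsion-free group $\Gamma$ is nontrivial.

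Let $\gamma\ne1$ move $0$ by the least distance, $\ell=2\operatorname{inj}(x)$. Translating a Dirichlet domain by $1,\gamma,\dots,\gamma^n$ gives
$$(n+1)|B(x,L)|\le\tfrac{4\pi}3(L+n\ell)^3.$$
Letting $L\to\infty$ and then $n\to\infty$ shows that $\theta(x,L)\to0$. Taking $L=1$ and $n=\lfloor1/\ell\rfloor$ gives $\ell>1/34$.

(c) Apply (T1) to the radii $L\nu(x_j)$ and $r$. Let $j\to\infty$, use (b), and then let $L\to\infty$. ∎

Arguing by contradiction from (b), we also obtain the following. For each $D$, the function $\nu$ varies by at most a factor $C(D)$ on $B(x,D\nu(x))$, whenever $\nu(x)$ is small enough. Indeed, on a bounded subset of $F$, small balls are Euclidean and large balls have $\theta<1/2$.

**Lemma 3.** *There is $\nu_0>0$ such that, for every $g\in\mathcal M$, the set $\{\nu<\nu_0\}$ lies in an open set with an F-structure of positive rank. The orbits through $\{\nu<\nu_0\}$ have diameter less than $1/2$.*

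*Proof.* It suffices to take any sequence $g_j\in\mathcal M$ and prove the conclusion for large $j$ with $\nu_0=j^{-2}$. We smooth $g_j$ on $\{\nu<1/j\}$ and apply (T3).

For points $x_a$ in this set, write $r_a=\nu(x_a)/1000$ and $B_a(t)=B(x_a,tr_a)$. By Vitali's lemma, choose the points so that the balls $B_a(1)$ cover $\{\nu<1/j\}$ and the balls $B_a(1/5)$ are disjoint.

Intersecting balls $B_a(10)$ have comparable radii. We have $|B_a(1/5)|\ge(r_a/5)^3$, and (T1) bounds volumes from above. So each $B_a(10)$ meets boundedly many others. Colour these balls with $n$ colours, $n$ independent of $j$, so that balls of one colour are disjoint.

Below, quantities on $B_a(10)$ are measured after rescaling by $r_a^{-2}$, and limits as $j\to\infty$ are uniform in $a$. We construct metrics $h^0=g_j,h^1,\dots,h^n$ such that:

- **(i)** $h^k-g_j\to0$ uniformly relative to $g_j$, and $\mathrm{Ric}(h^k)\to0$ in $L^2$ on every $B_a(10)$.
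- **(ii)** The curvature of $h^k$ and each of its covariant derivatives tend to $0$ uniformly on $B_a(2-k/n)$, whenever $a$ has colour at most $k$.

Let $a$ have colour $k$. By Lemma 2(b), (i) and (T2), the ball $B_a(9)$ has $h^{k-1}$-harmonic coordinates in which $h^{k-1}\to g_{\rm Eucl}$ in $W^{2,2}$. In these coordinates set
$$h^k=\chi\,g_{\rm Eucl}+(1-\chi)h^{k-1},$$
where $\chi$ is a fixed cutoff, equal to $1$ for $|x|\le3$ and to $0$ for $|x|\ge4$. Outside the balls of colour $k$, let $h^k=h^{k-1}$.

This preserves (i) and makes $B_a(2)$ flat. It also preserves (ii) for the earlier colours. Indeed, where (ii) held for $h^{k-1}$, interior regularity for the Ricci equation in harmonic coordinates gives $h^{k-1}\to g_{\rm Eucl}$ smoothly, and so $h^k\to g_{\rm Eucl}$ smoothly.

Now let $\nu(y)<j^{-2}$. The ball $B(y,2\nu(y)/c_2)\cup B(y,2\nu(y))$ lies in $\{\nu<1/j\}$, and there the curvature of $h^n$ is $o(\nu(y)^{-2})$. Also $\operatorname{inj}_{h^n}(y)\le\nu(y)$, since otherwise $\theta(y,\nu(y))$ would be close to $4\pi/3$ instead of $1$. So (T3) applies to $h^n$ at $y$. ∎

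## 5. The case $\sigma<0$

Put $V=(|\sigma|/6)^{3/2}$. After rescaling, Proposition 1 gives metrics $g_i\in\mathcal M$, for some $\Lambda$, with $s\ge-6$ and volume tending to $V$.

### Step 1. Non-collapsed limits are hyperbolic

Let $g_i\rightharpoonup g$ in $W^{2,2}$ on a harmonic coordinate ball $B$. Let $h$ be a smooth symmetric tensor with compact support in $B$. Write $s_t$ and $dV_t$ for the scalar curvature and volume form of $g+th$, and put $v(t)=\int_BdV_t-\int_BdV_0$.

The Yamabe constant of $g_i+th$ is at most $\sigma$, and $\min_\lambda(\sigma\lambda^2+2\lambda^6)=-4V$. So there are functions $u_i$ with $\int8|\nabla u_i|^2+su_i^2+2u_i^6\le-4V+o(1)$ in this metric. Adding four times the volume gives
$$\int_M8|\nabla u_i|^2+(s+6)u_i^2+2(u_i^2-1)^2(u_i^2+2)\le4v(t)+o(1).$$
The integrand is non-negative outside $B$, so we may restrict the integral to $B$.

On $B$ the scalar curvatures converge weakly in $L^2$ to $s_t$. The inequality therefore bounds $u_i$ in $W^{1,2}(B)$, and a subsequence converges in $L^4(B)$. Its limit $u$ satisfies
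$$\int_B\big[(s_t+6)u^2+4(u^2-1)^2\big]\,dV_t\le4v(t).$$
For $t=0$ this forces $s_0=-6$, because $s_0\ge-6$. Hence $\|s_t+6\|=O(t)$. Since $au^2+4(u^2-1)^2\ge a-a^2/16$, we obtain
$$\int_B(s_t+6)\,dV_t\le4v(t)+O(t^2)$$
for small $t$ of either sign. Differentiating at $0$ gives $-\int\langle\mathrm{Ric},h\rangle=2\int\operatorname{tr}h$. Thus $\mathrm{Ric}=-2g$, so $g$ is smooth and hyperbolic.

### Step 2. The limits are complete

Suppose $\nu(x_i)\ge\nu_0$. Pass to a subsequence along which $\inf_{B(x_i,r)}\nu$ converges for every rational $r$. Let $R$ be the supremum of those $r$ for which the limit is positive. By Lemma 2(a), $R>0$. By (T2) and Step 1, the balls $B(x_i,R)$ subconverge to a hyperbolic manifold $(N,x)$. We claim that $R=\infty$.

Suppose not. The exponential map gives a local isometry $\Phi$ from a ball $B(o,R)\subset\mathbb H^3$ to $N$. We first show that $\Phi$ has bounded multiplicity.

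Choose $0<\delta<R$ so that $\Phi$ is injective on $B(o,\delta)$. Suppose distinct points $p_1,\dots,p_k$ have the same image. Let $\gamma_a$ be the isometry of $\mathbb H^3$ such that $\gamma_ap_a=p_1$ and $\Phi\gamma_a^{-1}=\Phi$ near $p_1$. The maps $\Phi\gamma_a^{-1}$ are defined on the balls $B(\gamma_ao,R)$. They agree on pairwise intersections, since these are convex and contain $p_1$. Each sends the centre of its ball to $x$.

If $d(\gamma_ao,\gamma_bo)<\delta$, injectivity gives first $\gamma_ao=\gamma_bo$ and then $\gamma_a=\gamma_b$, so $a=b$. Thus the points $\gamma_ao$ are $\delta$-separated in $B(p_1,R)$, and $k\le K(\delta,R)$.

By the definition of $R$, there are points $y_i$ with $\nu(y_i)\to0$ and $d(x_i,y_i)\to R$. Fix a small $r$. Let $y_i'$ be the point at distance $R-2r$ from $x_i$ on a shortest path to $y_i$. A subsequence converges to a point $\Phi(p)$ with $d(o,p)=R-2r$. For large $i$ we have $B(y_i',r)\subset B(y_i,4r)$, so Lemma 2(c) gives
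$$r^3/K\le|\Phi(B(p,r))|\le\limsup|B(y_i,4r)|\le C\Lambda r^4.$$
This is false for small $r$. So $N$ is complete.

### Step 3. The decomposition

Along a subsequence, choose as many sequences of base points as possible with $\nu\ge\nu_0$ and mutual distances tending to infinity. The volume bound limits their number. By maximality, $\{\nu\ge\nu_0\}$ stays within bounded distance of these points.

Let $H$ be the disjoint union of the corresponding limits. It is complete and hyperbolic, and $|H|\le V$. If $H$ is empty, $M$ is a graph manifold by Lemma 3. If $H$ has a closed component, then $M=H$.

Otherwise, let $H_t$ be $H$ with its cusps cut off at depth $t$. Fix a large $t$ and then a large $i$. Then $H_{t+3}$ embeds almost isometrically in $(M,g_i)$, and $\nu<\nu_0$ outside $H_t$. Put $\bar H=H_{t+2}$ and $G=M\setminus\operatorname{int}\bar H$.

By Lemma 3 and (T3), $G$ has a compact saturated neighbourhood $G'$ with smooth boundary that misses $H_{t+1}$. Discard the components of $G'$ that miss $G$. Then add the components of $M\setminus G'$ that miss $H_{t+1}$; these are also saturated. The result, still called $G'$, is a graph manifold.

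Its boundary divides each collar $T^2\times[t+1,t+2]$ into two connected parts, one containing each end. Every closed surface in such a collar separates, so the boundary in each collar is a single torus. By (T5) it is isotopic to a level torus. Hence $G\cong G'$ is a graph manifold.

### Step 4. Volume and incompressibility

For a compact 3-manifold $P$ whose boundary is empty or a union of tori, define
$$\operatorname{cost}(P)=\inf\int_P(s_-/6)^{3/2}.$$
The infimum is over metrics that are flat products near $\partial P$. By smoothing, we may use $C^{1,1}$ metrics. By (1), $\operatorname{cost}(M)\ge V$. We need five observations.

**(a) Cost is subadditive under gluing along tori.** The gluing map may be taken affine. Interpolate between the two flat metrics on $T^2\times[0,L]$. The curvature is $O(L^{-2})$ and the volume is $O(L)$, so the extra cost tends to $0$ as $L\to\infty$.

**(b) Graph manifolds have cost $0$.** On a circle bundle, take a connection metric that is a flat product near the boundary, and shrink the fibres. The curvature stays bounded and the volume tends to $0$. Now use (a).

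**(c) $\operatorname{cost}(\bar H)\le|H|$.** Far down each cusp, bend the metric to a product over an interval of length $1$. This region has bounded curvature and arbitrarily small volume.

**(d) If a solid torus is attached to one boundary torus of $\bar H$, the result has cost less than $|H|$.** Write that cusp as $dt^2+e^{2t}(dx^2+dy^2)$ for $t\le0$, on a torus $\mathbb R^2/\Gamma$. Choose coordinates so that the meridian is $(\ell,0)\in\Gamma$. By starting deep enough, assume $\ell<1$.

For $t\le0$, replace the metric by $dt^2+a^2dx^2+b^2dy^2$, which has
$$s=-2\Big(\frac{a''}a+\frac{b''}b+\frac{a'b'}{ab}\Big).$$
On $[-\delta,0]$ take $a'/a=1-t/\delta$ and $b'/b=1+t/\delta$, with $a(0)=b(0)=1$. There $s=-6-2t^2/\delta^2\ge-8$.

At $t=-\delta$ we have $b'=0$ and $0<a'\le2<2\pi/\ell$. Continue to the left with $b$ constant and $a$ concave, ending with $a$ linear of slope $2\pi/\ell$ where it vanishes. This closes up the solid torus with $s\ge0$.

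We have saved the whole volume of $\{t\le0\}$ at a cost $O(\delta)$. Treat the other cusps as in (c).

**(e) Removing two balls and identifying their boundary spheres does not increase cost** (compare [K]). Flatten the metric near the two centres, at arbitrarily small cost. Near each centre, multiply it by $(1+\delta\chi(r)/r)^4$, where $\chi$ is a fixed cutoff equal to $1$ near $r=0$. Then $s=0$ where $\chi=1$, and $s=O(\delta)$ where $\chi$ varies. The spheres $r=\delta$ are totally geodesic and isometric. Glue along them and let $\delta\to0$.

By (a), (b) and (c),
$$V\le\operatorname{cost}(M)\le|H|\le V.$$
So $H\ne\emptyset$ and $|\sigma|=6|H|^{2/3}$.

Suppose some torus of $\partial\bar H$ is compressible in $M$. These tori are $\pi_1$-injective in $\bar H$. By van Kampen's theorem and the loop theorem, one of them, $T$, has a compressing disc in $G$. A regular neighbourhood $P\subset G$ of the union of $T$ and this disc is a solid torus minus a ball.

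Cut $M$ along the sphere in $\partial P$ and cap both sides with balls. The resulting closed manifold $M'$, possibly disconnected, is a union along tori of $\bar H$, a solid torus attached to $T$, and $G''=\overline{G\setminus P}\cup B^3$.

Attaching a suitable solid torus to $P$ along $T$ produces a ball. So $G''$ is $G$ with a solid torus attached, and is a graph manifold. Now (e), (a), (b) and (d) give the contradiction
$$V\le\operatorname{cost}(M)\le\operatorname{cost}(M')<|H|=V.$$

Hence the tori are incompressible. If $\pi_1M$ contains no $\mathbb Z^2$, there are no tori, so $M=H$. The hyperbolic metric is then a Yamabe metric with constant $-6|H|^{2/3}=\sigma$. If $M$ is irreducible, so are the components of $G$, and uniqueness follows from (T5). This proves Theorem A(1). ∎

## 6. The case $\sigma=0$

Now Proposition 1 gives unit-volume metrics $g_i\in\mathcal M$ with $s\ge-k_i$ and $k_i\to0$.

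**Proposition 4.** *There cannot be points $x_i,y_i$ with $\nu(x_i)\ge\nu_0$ and $\nu(y_i)\to0$.*

*Proof.* Suppose there are. We find a small, almost area-minimizing sphere, and then show that no such sphere exists.

**A variational problem.** By Lemma 2(c), there are $r_i\to0$ with $\theta(y_i,r_i)\to0$. Choose $\varepsilon=\varepsilon_i\to0$ so slowly that
$$\varepsilon^2>27\,\theta(y_i,r_i),\qquad\varepsilon^{4/3}>5k_i.$$
By Lemma 2(a), there are coordinate balls $B_i$ about $x_i$ that are uniformly bi-Lipschitz to a fixed Euclidean ball. Write $A(E)$ for perimeter, and minimize
$$J(E)=A(E)^{3/2}-\varepsilon|E|\quad\text{subject to}\quad|E\cap B_i|\le\tfrac12|B_i|.$$
A minimizer $E$ exists by compactness in $BV$.

Some ball $B(y_i,t)$ with $t\le r_i$ has $J<0$. Otherwise its volume $v(t)$ would satisfy $v'\ge(\varepsilon v)^{2/3}$, giving $\theta(y_i,r_i)\ge\varepsilon^2/27$. These balls satisfy the constraint for large $i$. Hence $J(E)<0$, and so $0<A(E)\le\varepsilon^{2/3}$.

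The relative isoperimetric inequality in $B_i$ now gives $|E\cap B_i|\le C\varepsilon$. So there is $v_0>0$, independent of $i$, such that every $E'$ with $|E\triangle E'|\le v_0$ satisfies the constraint. For such $E'$, minimality gives
$$A(E)\le A(E')+\big(\varepsilon|E\triangle E'|\big)^{2/3}.\tag{3}$$
By (T4), $\Sigma=\partial E$ is a smooth closed oriented surface.

**$\Sigma$ has a spherical component.** Move $\Sigma$ at unit speed along its outer normal $\mathbf n$. The first variation of $J$ shows that the mean curvature $\kappa$, which is constant, satisfies $\kappa A^{1/2}=2\varepsilon/3$. The second variation gives $A''\ge\kappa^2A/2$. On the other hand, by the Gauss equation,
$$A''=\int_\Sigma\kappa^2-|\mathrm{II}|^2-\mathrm{Ric}(\mathbf n,\mathbf n)=\int_\Sigma K_\Sigma-\frac s2+\frac{\kappa^2-|\mathrm{II}|^2}2\le2\pi\chi(\Sigma)+\frac{k_iA}2+\frac{\kappa^2A}4.$$
Thus $2\pi\chi(\Sigma)\ge\varepsilon^2/9-k_i\varepsilon^{2/3}/2>0$, and some component $S$ of $\Sigma$ is a sphere.

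Fix $p\in S$, and let $d$ be the intrinsic distance from $p$ in $S$. Let $q=q_i$ be a point where $d$ attains its maximum $D$. Write $S_t$ for the intrinsic ball of radius $t$ about $q$.

**Claim.** *Suppose $B(q,40r)$ has volume at most $v_0$, and embeds in a complete flat manifold with lengths changed by a factor of at most $2$. If $\varepsilon$ is small, then $\operatorname{area}(S_{5r})\ge c_0r^2$, where $c_0>0$ is universal.*

We first look for a simply connected $U\subset S$ with $S_r\subset U\subset S_{9r}$. If $D\le4r$, take $U=S$.

Otherwise, choose a smooth function $f$ on $S$ with $|f-d|<r/2$ and $|\nabla f|\le2$. For each regular value in $(D-3r,D-2r)$, some circle in that level set separates $p$ from $q$, because $S$ is a sphere. On this circle $D-4r<d<D-r$. It crosses a shortest path from $p$ to $q$, so it meets $S_{4r}$.

If all these circles have length at least $r$, then each has length at least $r$ inside $S_{5r}$. The coarea formula gives $\operatorname{area}(S_{5r})\ge r^2/2$, and we are done.

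If one of them is shorter than $r$, it lies in $S_{5r}$. Let $U$ be the disc it bounds that contains $q$. Then $S_r\subset U$. Since $d\le D$, a shortest path from any point of $U$ to $p$ reaches $\partial U$ within distance $4r$. So $U\subset S_{9r}$.

Now lift $U$ to the universal cover $\mathbb R^3$ of the flat manifold, and put $a(t)=\operatorname{area}(S_t)$. For almost every $t<r$, the boundary of $S_t$ has mass at most $a'(t)$. By (T4), its lift bounds a 2-current of mass at most $Ca'^2$. The difference between the lift of $S_t$ and this current bounds a 3-current of mass at most $C(a+a'^2)^{3/2}$.

Projected to $B(q,40r)$, the 3-current is an integer-valued $BV$ function $w$. The total variation of $1_E-w$ is at most $A(E)-a+Ca'^2$. Put $E'=\{1_E-w\ge1\}$. By the coarea formula, and since $E\triangle E'\subset\{w\ne0\}$,
$$A(E')\le A(E)-a+Ca'^2,\qquad|E\triangle E'|\le C(a+a'^2)^{3/2}.$$
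So (3) gives $a\le Ca'^2+C\varepsilon^{2/3}(a+a'^2)$. For small $\varepsilon$ this says $(\sqrt a)'\ge c$. Hence $a(r)\ge c^2r^2$, which proves the claim.

**Conclusion.** Suppose $\nu(q_i)$ is bounded below along a subsequence. By Lemma 2(a), the claim applies with a small fixed $r$. This contradicts $A(E)\to0$.

So $\nu(q_i)\to0$. By Lemma 2(b), along a subsequence the claim applies with $r=L\nu(q_i)$, for each fixed $L$ and all large $i$. By the coarea formula, some ball $B(q,t)$ with $5r<t<6r$ has perimeter at most $|B(q,6r)|/r$. Applying (3) to $E'=E\setminus B(q,t)$ gives
$$c_0r^2\le\operatorname{area}(S_{5r})\le|B(q,6r)|/r+|B(q,6r)|^{2/3}.$$
So $\theta(q_i,6L\nu(q_i))$ has a positive lower bound independent of $L$. This contradicts Lemma 2(b). ∎

**Proof of Theorem A(2).** If some $g_i$ has $\nu<\nu_0$ everywhere, then $M$ is a graph manifold by Lemma 3 and (T3).

Otherwise, Proposition 4 shows that $\nu$ is uniformly bounded below. The diameters are then bounded. By (T2), a subsequence converges, modulo diffeomorphisms, to a $W^{2,2}$ metric $g$ on $M$ with $s\ge0$. We show that $g$ is flat.

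Fix a smooth symmetric tensor $h$, and let $s_t$ be the scalar curvature of $g+th$. Since $\sigma=0$, there are positive functions $u_i$ of mean $1$ with $\int8|\nabla u_i|^2+su_i^2\le0$ in the metric $g_i+th$. They are bounded in $W^{1,2}$, because
$$8\|\nabla u_i\|^2\le C\|u_i\|_{L^4}^2\le\|\nabla u_i\|^2+C.$$
In the limit we obtain a function $w$ of mean $0$ with
$$\int\big[8|\nabla w|^2+s_t(1+w)^2\big]\,dV_t\le0.$$
For $t=0$ this gives $w=0$ and $s_0=0$. So $\|s_t\|=O(t)$, and the Sobolev–Poincaré inequality gives, for small $t$,
$$\int s_t\,dV_t\le-8\|\nabla w\|^2+C|t|\big(\|\nabla w\|+\|\nabla w\|^2\big)\le Ct^2.$$
Differentiating at $0$ gives $\mathrm{Ric}=0$. So $M$ is flat, hence Seifert fibred, and is again a graph manifold.

If $\pi_1M$ were finite, $M$ would be a spherical space form by (T5), and $\sigma$ would be positive.

Finally, a smooth metric realizing $\sigma=0$ is flat, by the preceding argument applied to a constant sequence. Conversely, a flat metric realizes $\sigma=0$. ∎

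## 7. Proof of Theorem B

We recall the objects in the hypothesis, as they are used in [A1, §3]. With $v$ the volume, put
$$I_\varepsilon=\varepsilon v^{1/3}\|z\|^2+v^{1/6}\|s_-\|.$$
This functional is scale invariant. A *minimizing pair* is a complete manifold that arises as a limit of a minimizing sequence for $I_\varepsilon$ on $M$, strongly in $W^{2,2}$ on compact sets. By a cutoff, the sequence may be taken to agree with its limit on any given compact set.

The manifold $M$ is **spherically tame** if rescalings of minimizing pairs, for some $\varepsilon_i\to0$, converge in $C^2$ on compact sets to a complete manifold with an end on which
$$g=(1+2m/r)\,g_{\rm Eucl}+h,\qquad m>0,\qquad|\partial^kh|=O(r^{-2-k})\quad(k\le2).$$
Thus there are metrics $g_i$ on $M$ that converge to this manifold in the pointed $C^2$ sense and satisfy
$$I_{\varepsilon_i}(g_i)\le\inf I_{\varepsilon_i}+\varepsilon_i/i.\tag{4}$$

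Rescale so that a distant coordinate sphere becomes $\{r=1\}$. For a parameter $\mu>0$, as small as we like, we then have
$$g=g_S+O(\mu^2/r^2)\ \text{ for }r\ge C\mu,\qquad g_S=(1+\mu/r)^4g_{\rm Eucl}.$$
On $\frac12\le r\le2$ the error is $O(\mu^2)$ in $C^2$. The round metric
$$g_*=(1+\mu)^6(1+\mu r^2)^{-2}g_{\rm Eucl}$$
on $S^3=\mathbb R^3\cup\{\infty\}$ agrees with $g_S$ to first order along $r=1$.

Fix a cutoff $\chi$ supported in $\frac12<r<2$ and equal to $1$ near $r=1$. Take $\mu$ small and then $i$ large, and define on $S^3$
$$\hat g=g_*+\chi\,(g_i-g_S).$$
This metric agrees with $g_i$ to first order along $r=1$. It has $s=24\mu+O(\mu^2)>0$ and $\|z\|^2=O(\mu^4)$.

Suppose the sphere $\{r=1\}$ bounds a ball in $M$. Replace the metric on that ball by $\hat g$ on the corresponding side of $\{r=1\}$ in $S^3$. The result is a $C^{1,1}$ metric on $M$, and we compare it with $g_i$.

- $\|s_-\|$ does not increase, since $\hat g$ has positive scalar curvature.
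- $\|z\|^2$ drops by at least $c\mu^2$. Indeed, the old ball contains one of the shells $\frac12\le r\le1$ and $1\le r\le2$, on which $|z|\ge c\mu$.
- The volume decreases. For the outer side, the old volume tends to infinity with $i$, while the new one stays bounded. For the inner side, the old volume minus the new volume is at least
$$\int_{r<1}\big(6\mu/r-9\mu+3\mu r^2\big)\,dx-O(\mu^2)=\tfrac{12\pi}5\mu-O(\mu^2)>0.$$

After smoothing, we have lowered $I_{\varepsilon_i}$ by at least $c\mu^2\varepsilon_i$. For large $i$ this contradicts (4). So the sphere bounds no ball, and $M$ is reducible. ∎
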